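\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\bf Short proofs of the sharp inclusions for the second projection body in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saroglou showed that in $\R^3$ the second projection body satisfies $\Pi^2K\subseteq 8V(K)K$ for zonoids and $\Pi^2K\supseteq 6V(K)K$ for all symmetric convex bodies. We give short proofs of both inclusions and determine the cases of equality. The first inclusion comes down to the triangle inequality for four real numbers whose sum is zero. The second follows by slicing $K$ and applying Minkowski's inequality in the plane, without symmetrization. Its extremal bodies are the double cones over arbitrary symmetric bases; this corrects the original statement, which allows only circular bases.
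\end{abstract}

\section{Introduction}

A convex body is a compact convex set with interior points. For a convex body $K\subset\R^3$ we write $V(K)$ for its volume, $h_K(x)=\max_{y\in K}\langle x,y\rangle$ for its support function and $K|H$ for its orthogonal projection onto a subspace $H$. Area is denoted by $V_2$. The \emph{projection body} $\Pi K$ is given by
$$h_{\Pi K}(u)=V_2(K|u^\perp),\qquad u\in S^2,$$
and $\Pi^2K=\Pi(\Pi K)$. A \emph{zonoid} is a convex body that is a limit of finite Minkowski sums of segments. Throughout, symmetric bodies, and zonoids in particular, are centered at the origin.

Interest in $\Pi^2$ comes from the affine invariant $P(K)=V(\Pi K)/V(K)^2$. Petty \cite{Pe} conjectured that ellipsoids minimize $P$ and its analogues in higher dimensions, and Schneider \cite{Sch1} showed that every minimizer is homothetic to its second projection body. The conjecture has recently been proved in $\R^3$ by Chen, Feng, Li, Xi and Xu (see the accounts in \cite{FHLX,MS}); for higher dimensions see the preprints \cite{MS,OA}. In the opposite direction, Saroglou \cite{Sa1} proved that $P\le 8$ for three-dimensional zonoids.

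By Fubini's theorem, $P(K)$ is a weighted average of the ratio $h_{\Pi^2K}/(V(K)h_K)$ (see \cite[Section 2]{Sa2}). For symmetric $K$ it therefore lies between
$$m(K)=\min_{x\in S^2}\frac{h_{\Pi^2K}(x)}{h_K(x)V(K)}\qquad\text{and}\qquad M(K)=\max_{x\in S^2}\frac{h_{\Pi^2K}(x)}{h_K(x)V(K)}.$$
The two main results of \cite{Sa2} (Theorems 1.2 and 1.4 there) bound this ratio in every direction. Our purpose is to give simpler proofs of them.

Let $B$ be a symmetric convex body in a two-dimensional subspace $H$, and let $p\notin H$. We call $B+[-p,p]$ a \emph{cylinder} and $\conv(B\cup\{p,-p\})$ a \emph{double cone}, with base $B$.

\begin{theorem}\label{upper}
Every zonoid $Z\subset\R^3$ satisfies $M(Z)\le 8$, that is,
$$\Pi^2Z\subseteq 8V(Z)Z.$$
The two bodies coincide if and only if $Z$ is a cylinder.
\end{theorem}

\begin{theorem}\label{lower}
Every symmetric convex body $K\subset\R^3$ satisfies $m(K)\ge 6$, that is,
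$$h_{\Pi^2K}(x)\ge 6V(K)h_K(x),\qquad x\in S^2.$$
Equality holds for a given $x$ if and only if $K$ is a double cone with base in $x^\perp$.
\end{theorem}

The equality cases call for two comments. In Theorem \ref{upper}, equality refers to the inclusion, as is explained after the statements in \cite{Sa2}; the weaker condition $M(Z)=8$ does not characterize cylinders (Remark \ref{contact}). In Theorem \ref{lower}, the statement in \cite{Sa2} requires a circular base and an axis parallel to $x$. That condition is sufficient but not necessary, as the octahedron shows (Remark \ref{octahedron}).

The only earlier proofs we know of are those in \cite{Sa2}. Ours compare with them as follows.
\begin{itemize}
\item For Theorem \ref{upper}, we keep Saroglou's reduction to four generating vectors, which adapts the method of \cite{Sa1}. He proves the resulting inequality by moving the vectors, one after another, into degenerate positions, and he obtains the equality case from Weil's classification \cite{We} of the polytopes homothetic to their second projection bodies. We observe that both sides of the inequality depend only on four real numbers with sum zero. It then becomes the one-dimensional case of Hlawka's inequality \cite{Ho}, whose proof takes a few lines. Neither the deformation nor Weil's theorem is needed.
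\item For Theorem \ref{lower}, we keep Saroglou's intermediate estimate (Lemma \ref{sections} below) and his final use of the Favard--Berwald inequality. He reaches that estimate through approximation by simplicial polytopes, a monotonicity lemma for Steiner symmetrization, passage to the Schwarz symmetral and a computation for bodies of revolution. We replace all four steps by one application of the planar Minkowski inequality.
\end{itemize}
No result of \cite{Sa1} or \cite{Sa2} is used in the proofs.

\section{Auxiliary facts}

We need the following standard material, for which we refer to \cite[Sections 3.5, 5.1, 5.3, 7.1, 7.2]{Sch2}.

A convex body $Z\subset\R^d$ is a zonoid exactly when $h_Z(u)=\E|\langle X,u\rangle|$ for some bounded random vector $X$. We then say that $X$ \emph{generates} $Z$. Every symmetric planar convex body is a zonoid. If $X_1,X_2,\dots$ are independent copies of $X$, the volume formula for zonoids reads
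\begin{equation}\label{volume}
V_d(Z)=\frac{2^d}{d!}\,\E|\det(X_1,\dots,X_d)|,
\end{equation}
where $V_d$ is $d$-dimensional volume (see also \cite{Vi}).

If $Q$ is a planar convex body with length measure $S_Q$ and $C$ is a non-empty compact convex set in the same plane, their mixed area is $V(C,Q)=\frac12\int_{S^1}h_C\,dS_Q$. One has $V(Q,Q)=V_2(Q)$, and Minkowski's inequality states that
\begin{equation}\label{minkowski}
V(C,Q)\ge V_2(C)^{1/2}V_2(Q)^{1/2}.
\end{equation}
By Brunn's theorem, the square root of the area of the parallel sections of a convex body in $\R^3$ is a continuous concave function on the interval where the sections are non-empty.

The next lemma is a special case of the inequalities of Favard \cite{Fa} and Berwald \cite{Be}. We include the usual comparison argument.

\begin{lemma}\label{favard}
Let $f:[0,1]\to[0,\infty)$ be continuous, concave and non-increasing, with $f(0)>0$. Then
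$$3\int_0^1f^2\le 4\Big(\int_0^1f\Big)^2,$$
with equality if and only if $f(s)=f(0)(1-s)$ for all $s$.
\end{lemma}

\begin{proof}
Choose $g(s)=c(1-s)$ with $\int g=\int f$. Then $c>0$ and $3\int g^2=4(\int f)^2$. Since $f-g$ is concave and non-negative at $1$, the set $\{f\ge g\}$ is an interval $[s_0,1]$. The function $\varphi=f+g$ is strictly decreasing, so the last integrand in
$$\int_0^1f^2-\int_0^1g^2=\int_0^1(f-g)\big(\varphi-\varphi(s_0)\big)$$
is non-positive, and it vanishes identically only if $f=g$.
\end{proof}

\section{Formulas for the second projection body}

Let $X$ generate a zonoid $Z\subset\R^3$. For $u\in S^2$, the vector $X|u^\perp$ generates $Z|u^\perp$. Hence (\ref{volume}) with $d=2$ gives
$$h_{\Pi Z}(u)=2\,\E|\det(X_1,X_2,u)|=\E|\langle 2X_1\times X_2,u\rangle|.$$
Thus $2X_1\times X_2$ generates $\Pi Z$. Applying the same formula to $\Pi Z$, we get
\begin{equation}\label{second}
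h_{\Pi^2Z}(x)=8\,\E|\det(X_1\times X_2,X_3\times X_4,x)|,\qquad x\in\R^3.
\end{equation}
By (\ref{volume}) with $d=3$ and independence,
\begin{equation}\label{product}
V(Z)h_Z(x)=\frac43\,\E|\det(X_1,X_2,X_3)\langle X_4,x\rangle|,\qquad x\in\R^3.
\end{equation}

Now let $K\subset\R^3$ be any symmetric convex body. Fix $x\in S^2$, put $h=h_K(x)$ and let
$$K_t=(K-tx)\cap x^\perp,\qquad -h\le t\le h.$$
Let $Q$ be the body $(\Pi K)|x^\perp$, rotated through a right angle within $x^\perp$. By definition,
\begin{equation}\label{areaQ}
h_{\Pi^2K}(x)=V_2(Q).
\end{equation}
For a unit vector $v\in x^\perp$, the number $h_Q(v)=h_{\Pi K}(x\times v)$ is the area of the projection of $K$ onto the span of $x$ and $v$. At height $t$ this projection has a chord of length $h_{K_t}(v)+h_{K_t}(-v)$. Since $-K_t=K_{-t}$, integration in $t$ gives
\begin{equation}\label{slices}
h_Q(v)=2\int_{-h}^{h}h_{K_t}(v)\,dt.
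\end{equation}
So $Q$ is twice the Minkowski integral of the sections of $K$. Up to normalization, this integral is the fiber body of Billera and Sturmfels \cite{BS}; a similar description of its support function by shadows appears in \cite[Section 6.1]{Es}.

\section{Upper inclusion}

We start with two elementary lemmas. The second is needed only for the equality case.

\begin{lemma}\label{four}
If $a_1,a_2,a_3,a_4$ are real numbers with sum zero, then
$$|a_1+a_2|+|a_1+a_3|+|a_1+a_4|=2\max_i|a_i|\le\sum_i|a_i|.$$
The inequality is strict if and only if two of the numbers are positive and two are negative.
\end{lemma}

\begin{proof}
Put $p=a_1+a_2$, $q=a_1+a_3$, $r=a_1+a_4$. Then
$$p+q+r=2a_1,\quad p-q-r=2a_2,\quad -p+q-r=2a_3,\quad -p-q+r=2a_4.$$
These four sums and their negatives exhaust the expressions $\pm p\pm q\pm r$, the largest of which is $|p|+|q|+|r|$. This proves the identity.

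The positive $a_i$ add up to $\frac12\sum|a_i|$, and so do the absolute values of the negative ones. Hence $\max|a_i|\le\frac12\sum|a_i|$, with strict inequality exactly when each of the two groups has more than one member.
\end{proof}

Say that four vectors of $\R^3$ are in \emph{general position} if every three of them are linearly independent.

\begin{lemma}\label{planeline}
A set $\Sigma$ spanning $\R^3$ contains no four vectors in general position if and only if it lies in the union of a plane and a line, both through the origin.
\end{lemma}

\begin{proof}
Among four vectors of such a union, three lie in the plane or two lie on the line, so they are not in general position.

For the converse, take coordinates with respect to a basis $e_1,e_2,e_3\in\Sigma$. Every vector of $\Sigma$ has a zero coordinate, since otherwise it would be in general position with the basis. Suppose that two vectors of $\Sigma$ lie off the axes and in different coordinate planes, say $y=(y_1,y_2,0)$ and $z=(z_1,0,z_3)$ with $y_1y_2z_1z_3\ne0$. Up to sign, the determinants of the triples from $e_2,e_3,y,z$ are $y_1$, $z_1$, $y_1z_3$ and $y_2z_1$. None is zero, a contradiction. So $\Sigma$ lies in the union of one coordinate plane and the remaining axis.
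\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For $x_1,x_2,x_3,x_4,x\in\R^3$, set
\begin{align*}
a_1&=\det(x_2,x_3,x_4)\langle x_1,x\rangle,& a_2&=-\det(x_1,x_3,x_4)\langle x_2,x\rangle,\\
a_3&=\det(x_1,x_2,x_4)\langle x_3,x\rangle,& a_4&=-\det(x_1,x_2,x_3)\langle x_4,x\rangle.
\end{align*}
The vector triple product formula, applied in the two possible ways, gives
\begin{align*}
(x_1\times x_2)\times(x_3\times x_4)&=\det(x_1,x_3,x_4)\,x_2-\det(x_2,x_3,x_4)\,x_1\\
&=\det(x_1,x_2,x_4)\,x_3-\det(x_1,x_2,x_3)\,x_4.
\end{align*}
Taking the inner product with $x$, we find
$$\det(x_1\times x_2,x_3\times x_4,x)=-(a_1+a_2)=a_3+a_4.$$
In particular, $a_1+a_2+a_3+a_4=0$.

Let $X$ generate $Z$ and substitute $x_i=X_i$. Interchanging $x_2$ with $x_j$, for $j=3,4$, turns $a_1+a_2$ into $-(a_1+a_j)$. Since the $X_i$ are independent and identically distributed, (\ref{second}) and (\ref{product}) say that
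$$h_{\Pi^2Z}(x)=8\,\E|a_1+a_j|\quad(j=2,3,4),\qquad V(Z)h_Z(x)=\frac43\,\E|a_i|\quad(i=1,\dots,4).$$
Averaging over $j$ and over $i$ and using Lemma \ref{four}, we obtain
\begin{equation}\label{deficit}
8V(Z)h_Z(x)-h_{\Pi^2Z}(x)=\frac83\,\E\Big(\sum_i|a_i|-2\max_i|a_i|\Big)\ge0.
\end{equation}
This is the required inclusion.

We turn to equality. Let $\Sigma$ be the support of the distribution of $X$; it spans $\R^3$ because $Z$ has interior points. The integrand in (\ref{deficit}) is continuous and non-negative. Hence $\Pi^2Z=8V(Z)Z$ if and only if it vanishes for all $x_1,\dots,x_4\in\Sigma$ and all $x\in\R^3$. If $x_1,\dots,x_4$ are not in general position, then some $a_i$ is zero, and by Lemma \ref{four} the integrand vanishes for every $x$. If they are in general position, we can choose $x$ with $(a_1,a_2,a_3)=(1,1,-1)$; then $a_4=-1$ and the integrand equals $2$.

By Lemma \ref{planeline}, equality therefore holds if and only if $\Sigma$ lies in the union of a plane and a line through the origin. In that case, splitting $\E|\langle X,\cdot\rangle|$ according to whether $X$ lies in the plane exhibits $Z$ as a cylinder. Conversely, every cylinder has a generating vector of this kind, because its base is a zonoid.
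\end{proof}

\begin{remark}\label{contact}
Formula (\ref{deficit}) also describes equality in a single direction $x$: it holds exactly when no quadruple from $\Sigma$ gives two positive and two negative numbers $a_i$. For example, let $\Sigma$ consist of four vectors in general position and let $x\in S^2$ be orthogonal to one of them. Every quadruple from $\Sigma$ contains that vector or has a repetition, so some $a_i$ is zero. Thus $M(Z)=8$, although $Z$ is not a cylinder.
\end{remark}

\section{Sections and the lower bound}

We keep the notation $h$, $K_t$ and $Q$ of Section 3. The following estimate is the one obtained by symmetrization in \cite[Lemmas 5.1--5.4]{Sa2}.

\begin{lemma}\label{sections}
For every symmetric convex body $K\subset\R^3$ and every $x\in S^2$,
$$h_{\Pi^2K}(x)\ge4\Big(\int_{-h}^hV_2(K_t)^{1/2}\,dt\Big)^2.$$
\end{lemma}

\begin{proof}
Integrate (\ref{slices}) against $\frac12\,dS_Q$ and apply (\ref{minkowski}):
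$$V_2(Q)=2\int_{-h}^hV(K_t,Q)\,dt\ge2V_2(Q)^{1/2}\int_{-h}^hV_2(K_t)^{1/2}\,dt.$$
Divide by $V_2(Q)^{1/2}>0$, square, and use (\ref{areaQ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The function $f(s)=V_2(K_{hs})^{1/2}$ is even, continuous and concave on $[-1,1]$, hence non-increasing on $[0,1]$, and $V(K)=2h\int_0^1f^2$. Lemmas \ref{sections} and \ref{favard} give
$$h_{\Pi^2K}(x)\ge16h^2\Big(\int_0^1f\Big)^2\ge12h^2\int_0^1f^2=6hV(K).$$

Suppose that equality holds. By Lemma \ref{favard}, $f(s)=f(0)(1-s)$ on $[0,1]$, so $V(K)=\frac23hV_2(K_0)$. Choose $p\in K$ with $\langle p,x\rangle=h$. The double cone $\conv(K_0\cup\{p,-p\})$ is contained in $K$ and has the same volume, so it equals $K$.

Conversely, let $K=\conv(B\cup\{p,-p\})$ with $B=-B\subset x^\perp$ and $\langle p,x\rangle=h>0$. Then
$$K_t=\Big(1-\frac{|t|}{h}\Big)B+\frac th\,(p|x^\perp).$$
The translations cancel in (\ref{slices}), which gives $Q=2hB$. Therefore $h_{\Pi^2K}(x)=4h^2V_2(B)=6hV(K)$.
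\end{proof}

\begin{remark}\label{octahedron}
One can check directly that the base need not be a disc, or even an ellipse. For the octahedron $K=\conv\{\pm e_1,\pm e_2,\pm e_3\}$ in the standard basis, $\Pi K$ is the sum of the four segments $[-w,w]$ with $w=\frac12(\pm1,\pm1,1)$. Its projection onto $e_3^\perp$ is the square with vertices $\pm2e_1,\pm2e_2$. Since $V(K)=4/3$, we get $h_{\Pi^2K}(e_3)=8=6V(K)h_K(e_3)$.
\end{remark}

\end{document}
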